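\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}

\theoremstyle{remark}
\newtheorem{Remark}{{\bf Remark}}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title{First-eigenvalue maximization and least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Let a volume element and a Riemannian metric $h$ be given on a compact manifold.
Nayatani proved that a positive definite maximizer of the normalized first eigenvalue of the Bakry-\'Emery Laplacian yields an $h$-isometric immersion by first eigenfunctions, and that this immersion is an inflated map.
We give a short proof which uses no perturbation theory.
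The immersion is obtained from a finite-dimensional least-squares problem, and the error is shown to vanish by completing a square.
\end{abstract}

\section*{Introduction}

In this paper, we give an elementary proof of the Nadirashvili-type theorem of Nayatani \cite[Theorem 4.3]{Nayatani}.
All manifolds are compact, connected, of positive dimension and without boundary.

Let $M$ be a manifold with a volume element $d\mu$ and a Riemannian metric $h$.
Taking as a model the work of G\"oring-Helmberg-Wappler \cite{GHW} on graphs, Nayatani attached two mutually dual problems to these data.
The first (Problem \ref{problem-map}) asks for a map $M\to l^2$ of largest variance among the smooth maps which do not increase $h$-lengths.
Such a map is said to be {\em inflated}.
The second (Problem \ref{problem-eigenvalue}) asks for a metric $g^*$ on $T^*M$, possibly degenerate, which maximizes
$$
\lambda_1(d\mu,g^*)\Bigm/\int_M g^{ij}h_{ij}\, d\mu,
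$$
where $\lambda_1(d\mu,g^*)$ is the first eigenvalue of the Bakry-\'Emery Laplacian.
His theorem states that if the second problem has a positive definite solution, then first eigenfunctions of that solution form an $h$-isometric immersion, which solves the first problem.

The prototype is the theorem of Nadirashvili \cite{Nadirashvili} that a metric maximizing the first eigenvalue on a surface of given area is induced by a minimal immersion into a sphere.
Nayatani follows the treatment of that theorem by El Soufi-Ilias \cite{ElSoufiIlias}.
He uses Rellich's perturbation theory to obtain analytic branches of eigenvalues and eigenfunctions, and computes their first variation.
He then compares the one-sided derivatives of $\lambda_1$ and applies the intermediate value theorem.
Finally, he applies the separation theorem to the closed convex cone generated by the tensors $du\otimes du$, where $u$ is a first eigenfunction.
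For the classical problem, Fraser-Schoen \cite{FraserSchoen} replaced analyticity by the almost everywhere differentiability of Lipschitz functions and the compactness of eigenfunctions of nearby metrics.
Petrides-Tewodrose \cite{PetridesTewodrose} and Vinokurov \cite{Vinokurov} derive statements of this kind, in much greater generality, from the Clarke subdifferential.
Each of these methods rests on a formula for some derivative of a multiple eigenvalue.

Our proof needs no such formula, and it involves the eigenfunctions of one metric only.
Among the maps by first eigenfunctions of $g^*$, we choose one whose induced metric is closest to $h$ in $L^2$.
Let $k^*$ be a small positive multiple of the error, with its indices raised.
Completing a square shows that, for an explicit constant $\delta>0$, the metrics
$$
g^*+tk^*+\frac{t^2}{\delta}\,g^*,\quad t\geq 0,
$$
all have first eigenvalue at least that of $g^*$.
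If the error were not zero, the normalizing integral would decrease for small $t$, and $g^*$ would not be a maximizer.
The only input from analysis is the eigenfunction expansion of a single elliptic operator.

The ingredients have the following origins.
Testing maximality against the tensors $du\otimes du$ is the idea of \cite{Nadirashvili, ElSoufiIlias}, and Proposition \ref{duality} is due to Nayatani.
The least-squares step is the nearest-point argument behind the separation theorem.
We carry it out on maps with one redundant coordinate, a device known from the Burer-Monteiro approach to semidefinite programming \cite{BurerMonteiro, JBAS}, so that no closedness of a cone has to be checked.
Lemma \ref{parabola} is an explicit variant of Finsler's lemma on pencils of quadratic forms \cite{Finsler} (see \cite{Hestenes} for Hilbert spaces).
The spectral-gap inequality \eqref{gap} is standard, and estimates of this type are used in the stability theory of eigenvalue inequalities \cite{KNPS}.
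What we contribute is the combination of these into a direct proof.

\medskip
The paper has three sections.
In Section 1, we fix notation and recall the spectral facts that we need.
In Section 2, we state the two problems and prove the inequality which relates them.
In Section 3, we prove the theorem.

\medskip\noindent
{\bf Convention.}\quad As in \cite{Nayatani}, $g^*$ denotes a smooth positive semidefinite metric on $T^*M$.
When it is positive definite, $g$ is the corresponding Riemannian metric.
Neither problem is affected when $d\mu$ is multiplied by a positive constant, so we assume $\int_M d\mu=1$.

\section{Preliminaries}

\subsection{Bakry-\'Emery Laplacian}

Let $d\mu$ be a smooth volume element on $M$.
The {\em Bakry-\'Emery Laplacian} $\Delta_{(d\mu,g^*)}$ is the operator determined by
$$
-\int_M (\Delta_{(d\mu,g^*)}u)\, v\, d\mu=\int_M g^*(du,dv)\, d\mu,\quad u,v\in C^\infty(M).
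$$
We set
\begin{equation}\label{rayleigh}
\lambda_1(d\mu,g^*):=\inf \int_M g^*(du,du)\, d\mu \Bigm/ \int_M u^2\, d\mu,
\end{equation}
where $u$ runs over the nonzero smooth functions of mean zero.

Suppose that $g^*$ is positive definite, and write $\|\cdot\|$ for the $L^2$-norm of functions and tensor fields with respect to $d\mu$ and $g$.
The operator $-\Delta_{(d\mu,g^*)}$ is elliptic and symmetric, and its kernel consists of the constants.
By the spectral theorem for such operators, $L^2(d\mu)$ has an orthonormal basis of smooth eigenfunctions whose eigenvalues tend to infinity.
The least positive eigenvalue is $\lambda:=\lambda_1(d\mu,g^*)$, and its eigenspace $E$ is a finite-dimensional space of functions of mean zero.
Let $\lambda'$ be the least eigenvalue greater than $\lambda$, and put
$$
\delta:=1-\lambda/\lambda'\in(0,1).
$$

Decompose a smooth function $u$ of mean zero as $u=v+w$, where $v\in E$ and $w$ is $L^2$-orthogonal to $E$.
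Then $\int_M g^*(dv,dw)\,d\mu=\lambda\int_M vw\,d\mu=0$, $\|dv\|^2=\lambda\|v\|^2$ and $\|dw\|^2\geq\lambda'\|w\|^2$.
Hence
\begin{equation}\label{gap}
\|dv\|\leq\|du\|,\qquad
\|du\|^2-\lambda\|u\|^2=\|dw\|^2-\lambda\|w\|^2\geq\delta\,\|dw\|^2.
\end{equation}

\subsection{Symmetric $2$-tensors}

We write $\mathcal{S}$ and $\mathcal{S}^*$ for the spaces of smooth symmetric covariant and contravariant $2$-tensor fields, and pair them by
$$
\langle k^*,l\rangle:=\int_M k^{ij}l_{ij}\, d\mu,\quad k^*\in\mathcal{S}^*,\ l\in\mathcal{S}.
$$
Thus $\langle k^*,du\otimes du\rangle=\int_M k^*(du,du)\,d\mu$.
The pairing of two positive semidefinite tensors is nonnegative.
If a positive definite $g^*$ is fixed, $l^\sharp\in\mathcal{S}^*$ denotes $l\in\mathcal{S}$ with both indices raised by $g^*$.
Then $\langle l^\sharp,l'\rangle$ is the $L^2$-inner product of $l$ and $l'$.

\section{Problems}

\subsection{Inflated map and dual problem}

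Fix $d\mu$ and a Riemannian metric $h$ on $M$.
For a smooth map $\varphi=(u_j)$ into $l^2$ or into $\R^N\subset l^2$, we denote the pullback of the standard metric by
$$
h_\varphi:=\sum_j du_j\otimes du_j.
$$
The map is an isometric immersion with respect to $h$ precisely when $h_\varphi=h$.
The following are Problems 2.1 and 2.3 of \cite{Nayatani}.

\begin{Problem}\label{problem-map}
Maximize $\var(\varphi):=\sum_j\int_M u_j^2\, d\mu$ among the smooth maps $\varphi=(u_j)\colon M\to l^2$ with $h_\varphi\leq h$ and $\int_M\varphi\, d\mu=0$.
\end{Problem}

\begin{Problem}\label{problem-eigenvalue}
Maximize $\lambda_1(d\mu,g^*)/\langle g^*,h\rangle$ among the nonzero positive semidefinite $g^*\in\mathcal{S}^*$.
\end{Problem}

The solutions of Problem \ref{problem-map} are the {\em inflated maps}.
The supremum in Problem \ref{problem-eigenvalue} is denoted by $\Lambda_1(d\mu,h)$.

\subsection{Weak duality}

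We include the proof of the following observation from \cite{Nayatani}.

\begin{Proposition}\label{duality}
Let $g^*$ be positive definite.
If $\varphi\in E^N$ satisfies $h_\varphi=h$, then $\varphi$ is an inflated map.
\end{Proposition}

\begin{proof}
Let $\psi=(\psi_j)$ satisfy the constraints of Problem \ref{problem-map}.
Applying \eqref{rayleigh} to each $\psi_j$ and summing, we get
$$
\lambda\,\var(\psi)\leq\sum_j\|d\psi_j\|^2=\langle g^*,h_\psi\rangle\leq\langle g^*,h\rangle.
$$
The map $\varphi$ satisfies the constraints, and for $\psi=\varphi$ both inequalities are equalities.
\end{proof}

\section{Nadirashvili-type theorem}

In this section $g^*$ is positive definite, and $\lambda$, $E$, $\delta$, $\|\cdot\|$ and $\sharp$ refer to $g^*$.
We first exhibit a curve of metrics along which the first eigenvalue stays at least $\lambda$.

\begin{Lemma}\label{parabola}
Let $k^*\in\mathcal{S}^*$ satisfy $-g^*\leq k^*\leq g^*$ and $\langle k^*,dv\otimes dv\rangle\geq 0$ for all $v\in E$.
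Then, for every $t\geq 0$, the metric
$$
g_t^*:=g^*+tk^*+\frac{t^2}{\delta}\,g^*
$$
is positive definite and $\lambda_1(d\mu,g_t^*)\geq\lambda$.
\end{Lemma}

\begin{proof}
Positivity follows from $g_t^*\geq(1-t+t^2)g^*$.
Let $u=v+w$ be as in \eqref{gap}.
The bound on $k^*$ gives $|k^*(\alpha,\beta)|\leq|\alpha|_g|\beta|_g$ for all covectors $\alpha,\beta$.
Since $\|du+dv\|\leq 2\|du\|$, we obtain
$$
\langle k^*,du\otimes du\rangle
=\langle k^*,dv\otimes dv\rangle+\int_M k^*(du+dv,dw)\, d\mu
\geq-2\|du\|\,\|dw\|.
$$
Together with \eqref{gap}, this yields
\begin{align*}
\langle g_t^*,du\otimes du\rangle-\lambda\|u\|^2
&\geq\delta\|dw\|^2-2t\|du\|\,\|dw\|+\frac{t^2}{\delta}\|du\|^2\\
&=\delta\Bigl(\|dw\|-\frac{t}{\delta}\|du\|\Bigr)^2\geq 0.
\end{align*}
The assertion follows from \eqref{rayleigh}.
\end{proof}

\begin{Theorem}[Nayatani]\label{main}
Assume that Problem \ref{problem-eigenvalue} for $(d\mu,h)$ is solved by a positive definite metric $g^*$.
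Then some first eigenfunctions $u_1,\dots,u_N$ of $-\Delta_{(d\mu,g^*)}$ form an isometric immersion $\varphi=(u_1,\dots,u_N)\colon (M,h)\to\R^N$, and $\varphi$ is an inflated map for $(d\mu,h)$.
\end{Theorem}

\begin{proof}
Let $N=\dim E+1$, and choose $\varphi\in E^N$ which minimizes $\|h_\varphi-h\|$.
A minimizer exists because this function is continuous on the finite-dimensional space $E^N$ and tends to infinity with $\varphi$; indeed, $\lambda\,\var(\varphi)=\langle g^*,h_\varphi\rangle\leq\|g\|\,\|h_\varphi\|$.
Let $r:=h_\varphi-h$ be the error.

\smallskip\noindent
{\em Claim 1.}\quad $\langle r^\sharp,h_\varphi\rangle\leq 0$, and $\langle r^\sharp,dv\otimes dv\rangle\geq 0$ for all $v\in E$.

\smallskip\noindent
The $N$ components of $\varphi$ are linearly dependent, so $a\cdot\varphi\equiv 0$ for some unit vector $a\in\R^N$.
For $0\leq s\leq 1$, the maps $\sqrt{1-s}\,\varphi$ and $\varphi+\sqrt{s}\,v\,a$ lie in $E^N$, and their errors are $r-s\,h_\varphi$ and $r+s\,dv\otimes dv$, respectively.
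The squared norm of either error is least at $s=0$, so its coefficient of $s$ is nonnegative.
This is the claim.

\smallskip\noindent
{\em Claim 2.}\quad $\langle r^\sharp,h\rangle\geq 0$.

\smallskip\noindent
By Claim 1, Lemma \ref{parabola} applies to $k^*=\varepsilon r^\sharp$ for a small $\varepsilon>0$, and gives $\lambda_1(d\mu,g_t^*)\geq\lambda$.
As $g^*$ solves Problem \ref{problem-eigenvalue}, it follows that
$$
0\leq\langle g_t^*,h\rangle-\langle g^*,h\rangle
=t\varepsilon\langle r^\sharp,h\rangle+\frac{t^2}{\delta}\langle g^*,h\rangle,\quad t>0.
$$
Dividing by $t$ and letting $t\to 0$ proves the claim.

\smallskip
The two claims give $\|r\|^2=\langle r^\sharp,h_\varphi\rangle-\langle r^\sharp,h\rangle\leq 0$.
Thus $h_\varphi=h$, and we may discard any components of $\varphi$ which vanish identically.
By Proposition \ref{duality}, $\varphi$ is an inflated map.
\end{proof}

\begin{Remark}
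(i)\,\, The image of $\varphi$ lies in the hyperplane $a^\perp$, so $\dim E$ coordinates suffice.

\smallskip\noindent
(ii)\,\, Maximality enters only in Claim 2, and without it the proof gives an explicit improvement of $g^*$.
Let $g^*$ be any positive definite metric whose least-squares error $r$ is not zero.
Choose $\varepsilon>0$ with $-g^*\leq\varepsilon r^\sharp\leq g^*$, and put $\eta:=\varepsilon\|r\|^2/\langle g^*,h\rangle$.
By Claim 1, $\langle r^\sharp,h\rangle\leq-\|r\|^2$, so that $\langle g_t^*,h\rangle\leq(1-t\eta+t^2/\delta)\langle g^*,h\rangle$.
Taking $t=\delta\eta/2$ in Lemma \ref{parabola}, we obtain
$$
\frac{\lambda_1(d\mu,g^*)}{\langle g^*,h\rangle}\leq\Bigl(1-\frac{\delta\eta^2}{4}\Bigr)\Lambda_1(d\mu,h).
$$
\end{Remark}

\end{document}
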